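# A short proof of the oracle inequality for greedy regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Barron, Cohen, Dahmen and DeVore on learning by greedy algorithms. It uses no symmetrization, VC theory or covering-number bounds. We record a $k$-term function by its rounded values at $k$ well-chosen sample points, and replace it by the pointwise worst prediction compatible with that record. An exponential moment bound for a single function then suffices. The hypotheses, the estimator and the leading constants are unchanged, and the penalty threshold $2568B^4(a+5)$ is replaced by $16B^2(a+8)$.

## 1. The theorem

Let $(x_1,y_1),\dots,(x_n,y_n)$, with $n\ge2$, be independent copies of a pair $(x,y)\in X\times[-B,B]$. Write
$$
f_\rho(x)=E(y\mid x),\qquad \|u\|^2=E\,u(x)^2,\qquad \langle u,v\rangle_n=\frac1n\sum_{i=1}^n u(x_i)v(x_i).
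$$
The empirical norm is $\|\cdot\|_n$. In empirical norms and inner products, $y$ stands for the vector $(y_i)$. Let $T$ denote truncation to $[-B,B]$.

Fix $a>0$ and a dictionary $\mathcal D$ of $m$ square-integrable functions on $X$, where $1\le m\le n^a$. For $h\in\operatorname{span}\mathcal D$, put
$$
\|h\|_{\mathcal L_1}=\inf\Big\{\sum_{g\in\mathcal D}|c_g|\,\|g\| \;:\; h=\sum_{g\in\mathcal D}c_g\,g\Big\}.
$$

The *atoms* are the functions $g/\|g\|_n$ with $g\in\mathcal D$ and $\|g\|_n>0$. Set $f_0=0$, $\gamma_1=1$, and $\gamma_k=2/k$ for $k\ge2$. Define $f_1,f_2,\dots$ by any one of the following algorithms.

- **Orthogonal greedy (OGA).** Choose an atom $\varphi_k$ maximizing $|\langle y-f_{k-1},\varphi_k\rangle_n|$. Let $f_k$ minimize $\|y-f\|_n$ over $f\in\operatorname{span}(\varphi_1,\dots,\varphi_k)$.
- **Stepwise projection (SPA).** Use the same projection, but choose $\varphi_k$ to minimize the resulting error.
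- **Relaxed greedy (RGA).** Let $f_k=(1-\gamma_k)f_{k-1}+\beta\varphi$, where $\beta\in\mathbb R$ and the atom $\varphi$ minimize $\|y-f_k\|_n$.

Non-unique choices are made in any measurable way. If there are no atoms, set $f_k=0$. The estimator is $\hat f=Tf_{k^*}$, where $k^*$ minimizes
$$
\|y-Tf_k\|_n^2+\kappa\,\frac{k\log n}{n}\qquad\text{over } k\ge1 .
$$

**Theorem.** *Let $\kappa\ge16B^2(a+8)$. For each of the three algorithms, every $k\ge1$ and every $h\in\operatorname{span}\mathcal D$,*
$$
E\|\hat f-f_\rho\|^2\le 8\,\frac{\|h\|_{\mathcal L_1}^2}{k}+2\|f_\rho-h\|^2+2\kappa\,\frac{k\log n}{n}.
$$

This is Theorem 3.1 of [1], with $\kappa_0=16B^2(a+8)$ and $C=2\kappa$. The condition $n\ge2$ is implicit there, since $\log 1=0$.

## 2. Earlier proofs and what is new

The difficulty is statistical. The dictionary may be unbounded and nearly linearly dependent, so the coefficients of $f_k$ obey no a priori bound. They cannot simply be rounded to a fixed finite grid.

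**The original proof.** Besides its bounds on the greedy training error, [1] imports two substantial results.

1. The uniform deviation inequality of Lee, Bartlett and Williamson [2], in the form of [3, Theorem 11.4]. Its proof uses a ghost sample, an auxiliary uniform relative-deviation inequality, random signs, empirical covers and Bernstein's inequality.
2. The Pollard–Haussler entropy bound [3, Theorem 9.4], which rests on the Sauer–Shelah lemma. It is combined with the VC bound for linear spaces [3, Theorem 9.5].

**Later tools.** There are now cleaner approaches to estimates of the first kind. These include the variable-complexity covers of Huang, Cheang and Barron [4] (see also [5]) and the offset Rademacher processes of Liang, Rakhlin and Sridharan [6]. Portier [7] recently gave an elementary relative-deviation inequality for VC-subgraph classes. Each of these approaches symmetrizes, and each needs a separate covering or shattering estimate for the class.

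Mourtada, Vaškevičius and Zhivotovskiy [8] avoid both steps by a leave-one-out argument. Their result concerns truncated least squares in one fixed space, whereas here the data select both the space and its dimension. Sancetta [9] analyses greedy prediction for dependent data, under additional moment assumptions on the dictionary. I know of no earlier proof of the Theorem that avoids symmetrization and VC-type estimates.

**The present proof.** Both imported results are removed. In their place we use the inequality $e^{-t}\le1-t+t^2$ for $|t|\le1$, a basis of maximal volume, and a geometric series. No result from the references is assumed.

The new step is Lemma 3. It replaces $Tf_k$ by a function that depends on only $k$ sample points, has almost the same training error, and is *pointwise at least as far from $f_\rho$*. We therefore never need to show that closeness on the sample implies closeness elsewhere.

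**Credit for the ingredients.** Conditioning on a few observations is the sample compression argument of Littlestone and Warmuth [10]; see [11] for compression schemes in regression. Considering all hypotheses compatible with a few observations parallels version-space compression in classification [12]. The maximal-volume basis comes from Auerbach's lemma and is also called a barycentric spanner [13]. Summing over codes with complexity weights follows Barron [14]. Lemma 1 is from [1], which builds on [15, 16]; we prove it by a single recursion for all three algorithms.

## 3. Proof

Dividing $y$ and $h$ by $B$, and $\kappa$ by $B^2$, we may assume that $B=1$.

### 3.1. Training error

**Lemma 1.** *If $h=\sum c_g g$ and $M=\sum|c_g|\,\|g\|_n$, then for all $k\ge1$,*
$$
\|y-f_k\|_n^2\le\|y-h\|_n^2+4M^2/k .
$$

*Proof.* Write $\gamma=\gamma_k$ and $r=y-f_{k-1}$. Put $v=r$ for OGA and SPA, and $v=y-(1-\gamma)f_{k-1}$ for RGA. Let $s$ be the maximum of $|\langle v,\varphi\rangle_n|$ over the atoms, or $0$ if there are none. Then $\langle v,h\rangle_n\le Ms$.

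Each algorithm does at least as well as subtracting from $v$ the best multiple of one atom. Since $s^2\ge2\gamma Ms-\gamma^2M^2$, this gives
$$
\|y-f_k\|_n^2\le\|v\|_n^2-s^2\le\|v\|_n^2-2\gamma\langle v,h\rangle_n+\gamma^2M^2. \tag{1}
$$
We claim that
$$
\|v\|_n^2-2\gamma\langle v,h\rangle_n\le(1-\gamma)\|r\|_n^2+\gamma\|y-h\|_n^2. \tag{2}
$$
For RGA, the left side equals $\|(1-\gamma)r+\gamma(y-h)\|_n^2-\gamma^2\|h\|_n^2$, so (2) follows by convexity. For OGA and SPA, we have $\langle r,y\rangle_n=\|r\|_n^2$, so the left side equals $(1-2\gamma)\|r\|_n^2+2\gamma\langle r,y-h\rangle_n$. Then (2) follows from $2\langle r,y-h\rangle_n\le\|r\|_n^2+\|y-h\|_n^2$.

By (1) and (2), the numbers $e_k=\|y-f_k\|_n^2-\|y-h\|_n^2$ satisfy $e_k\le(1-\gamma_k)e_{k-1}+\gamma_k^2M^2$. Hence $e_1\le M^2$, and for $k\ge2$,
$$
k(k-1)e_k\le(k-1)(k-2)e_{k-1}+4M^2 .
$$
Summing gives $k(k-1)e_k\le4(k-1)M^2$. ∎

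Taking $h=0$ shows that $\|f_k\|_n\le2\|y\|_n\le2$.

### 3.2. One function

Define the excess loss and its true and empirical means by
$$
\ell_u(x,y)=(y-u(x))^2-(y-f_\rho(x))^2,\qquad R(u)=E\,\ell_u(x,y),\qquad R_n(u)=\frac1n\sum_{i=1}^n\ell_u(x_i,y_i).
$$
In $R(u)$, the function $u$ is held fixed. With $d=u-f_\rho$ and $\xi=y-f_\rho(x)$, we have $\ell_u=d^2-2d\xi$ and $E(\xi\mid x)=0$. Thus $R(u)=\|u-f_\rho\|^2$. Put
$$
W(u)=\frac n{32}\big(R(u)-2R_n(u)\big)=\sum_{i=1}^n\Big(\frac{R(u)}{32}-\frac{\ell_u(x_i,y_i)}{16}\Big). \tag{3}
$$

**Lemma 2.** *Fix indices $i_1,\dots,i_k$. If $u:X\to[-1,1]$ depends on the sample only through $x_{i_1},\dots,x_{i_k}$, and does so measurably, then $E\,e^{W(u)}\le e^{k/2}$.*

*Proof.* Condition on the observations with these indices, so that $u$ is fixed. We have $|\ell_u|\le4$. Since $|d|\le2$ and $E(\xi^2\mid x)\le1$, we also have
$$
E\,\ell_u^2=E(d^4+4d^2\xi^2)\le8R(u).
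$$
The inequality $e^{-t}\le1-t+t^2$ for $|t|\le1$ gives
$$
E\,e^{-\ell_u/16}\le1-\frac{R(u)}{16}+\frac{8R(u)}{256}\le e^{-R(u)/32}.
$$
Thus the summands of (3) at the remaining indices, which are independent, each have exponential moment at most $1$. There are at most $k$ other summands, and each is at most $\frac4{32}+\frac4{16}<\frac12$. ∎

### 3.3. The worst prediction compatible with a code

A *code of length $k$* is a list $\sigma=(g_j,i_j,q_j)_{j=1}^k$, where $g_j\in\mathcal D$, $i_j\in\{1,\dots,n\}$, and $q_j$ is an integer with $|q_j|<2n^2$. Repetitions are allowed. The set $\Sigma_k$ of these codes is not random, and
$$
|\Sigma_k|\le(4mn^3)^k .
$$
The *cell* of $\sigma$ is
$$
C_\sigma=\big\{f\in\operatorname{span}(g_1,\dots,g_k):\ |nf(x_{i_j})-q_j|<1\ \text{ for } j=1,\dots,k\big\}.
$$
For each $x\in X$, let $u_\sigma(x)$ be whichever of
$$
\sup_{f\in C_\sigma}Tf(x)\qquad\text{and}\qquad\inf_{f\in C_\sigma}Tf(x)
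$$
is farther from $f_\rho(x)$. Take the supremum in a tie, and take $u_\sigma=0$ if the cell is empty. This function appears only in the analysis, so it may depend on $f_\rho$.

The function $u_\sigma$ takes values in $[-1,1]$ and depends on the sample only through $x_{i_1},\dots,x_{i_k}$. It is jointly measurable in these points and $x$: the cell is given by an open set of coefficient vectors, so rational coefficients suffice in the supremum and infimum. Hence Lemma 2 applies to $u_\sigma$.

**Lemma 3.** *For every sample, and every linear combination $f$ of $k$ elements of $\mathcal D$ with $\|f\|_n\le2$, some $\sigma\in\Sigma_k$ satisfies*
$$
W(Tf)\le W(u_\sigma)+k/2 .
$$

*Proof.* Let $f\in V=\operatorname{span}(g_1,\dots,g_k)$. Put $\Phi_i=(g_1(x_i),\dots,g_k(x_i))\in\mathbb R^k$, and let $p\le k$ be the rank of $\Phi_1,\dots,\Phi_n$. Choose $\Phi_{i_1},\dots,\Phi_{i_p}$ spanning a parallelepiped of largest $p$-dimensional volume. Set $i_j=1$ for $p<j\le k$.

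Every $\Phi_i$ can be written as $\sum_{j\le p}t_j\Phi_{i_j}$. Replacing $\Phi_{i_j}$ by $\Phi_i$ multiplies the volume by $|t_j|$, so $|t_j|\le1$. Consequently,
$$
|w(x_i)|\le\sum_{j=1}^k|w(x_{i_j})|\qquad\text{for all } w\in V \text{ and all } i. \tag{4}
$$
This also holds when $p=0$, since the left side then vanishes.

Let $q_j$ be $nf(x_{i_j})$ rounded toward zero. Since $|f(x_i)|\le2\sqrt n<2n$, this defines a code $\sigma\in\Sigma_k$ with $f\in C_\sigma$. By construction, $|Tf-f_\rho|\le|u_\sigma-f_\rho|$ everywhere on $X$. Therefore
$$
R(Tf)\le R(u_\sigma).
$$

Any $f'\in C_\sigma$ is within $2/n$ of $f$ at each $x_{i_j}$. By (4), it is within $2k/n$ of $f$ at every sample point. Since $T$ is $1$-Lipschitz, $|u_\sigma(x_i)-Tf(x_i)|\le2k/n$ for all $i$. The map $t\mapsto(y_i-t)^2$ is $4$-Lipschitz on $[-1,1]$, so
$$
R_n(Tf)\ge R_n(u_\sigma)-8k/n .
$$
Substitute the last two displays into (3). ∎

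### 3.4. Conclusion

Let $L=\log(8e\,mn^3)$ and $\tau=\kappa(\log n)/n$. Since $8e<2^5\le n^5$, we have $L\le(a+8)\log n$, and hence $16L/n\le\tau$. Define
$$
Z=\sum_{k\ge1}\ \sum_{\sigma\in\Sigma_k}\exp\big(W(u_\sigma)+k/2-kL\big).
$$
By Lemma 2,
$$
EZ\le\sum_{k\ge1}(4mn^3)^k e^{k-kL}=\sum_{k\ge1}2^{-k}=1 .
$$
Lemma 3, applied to $f_{k^*}$, gives $W(\hat f)-k^*L\le\log Z\le Z-1$.

Now fix $k$ and a representation $h=\sum c_gg$, and let $M$ be as in Lemma 1. Then
$$
\begin{aligned}
R(\hat f)-\frac{32}{n}(Z-1)
&\le2\big(R_n(\hat f)+\tau k^*\big) &&\text{by (3) and } 16L/n\le\tau,\\
&\le2\big(R_n(Tf_k)+\tau k\big) &&\text{by the choice of }k^*,\\
&\le2\big(R_n(f_k)+\tau k\big) &&\text{since }|y_i|\le1,\\
&\le2R_n(h)+8M^2/k+2\tau k &&\text{by Lemma 1.}
\end{aligned}
$$
Take expectations. We have $EZ\le1$ and $ER_n(h)=\|h-f_\rho\|^2$. The triangle inequality in $L^2$ gives
$$
(EM^2)^{1/2}\le\sum|c_g|\,\big(E\|g\|_n^2\big)^{1/2}=\sum|c_g|\,\|g\|.
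$$
Taking the infimum over representations of $h$ proves the Theorem. ∎

## 4. Remarks

**Rates and consistency.** Corollaries 3.6 and 3.7 and Theorem 3.8 of [1] follow from the Theorem by choosing $h$ and $k$, exactly as in [1].

**Larger dictionaries.** The assumption $m\le n^a$ served only to bound $L$. For any finite dictionary, the Theorem holds whenever $\kappa\log n\ge16B^2\log(8e\,mn^3)$.

**Leading constant close to one.** Take $0<\eta\le\frac12$ and $\lambda=\eta/8$, and replace (3) by $W=\lambda n\big((1-\eta)R-R_n\big)$. With $B=1$,
$$
Ee^{-\lambda\ell_u}\le1-\lambda R(u)+8\lambda^2R(u)\le e^{-\lambda(1-\eta)R(u)}.
$$
Since $8\lambda\le\frac12$, Lemmas 2 and 3 hold as stated. For general $B$ and $\kappa\ge8B^2(a+8)/\eta$, Section 3.4 then gives
$$
(1-\eta)\,E\|\hat f-f_\rho\|^2\le\|h-f_\rho\|^2+\frac{4\|h\|_{\mathcal L_1}^2}{k}+\kappa\,\frac{k\log n}{n}.
$$

**The deterministic theorems.** The proof of Lemma 1 works in any Hilbert space, for any dictionary of unit vectors and any expansion of $h$ with $M=\sum|c_g|<\infty$. This gives the bound of Theorem 2.3 in [1].

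For RGA, keeping the term $-\gamma^2\|h\|^2$ in the proof of (2) replaces $M^2$ by $A^2=M^2-\|h\|^2$. This is the first bound of Theorem 2.4 in [1]. If instead $\gamma_k=1/k$, the same identity and (1) give
$$
k^2\|y-f_k\|^2\le\big((k-1)\|y-f_{k-1}\|+\|y-h\|\big)^2+A^2 .
$$
Induction yields $\|y-f_k\|\le\|y-h\|+A/\sqrt k$, which is the other bound of that theorem.
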